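\documentclass[12pt]{article}
\usepackage[a4paper,text={140mm,210mm},centering]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rk}[thm]{Remark}
\newtheorem{constr}[thm]{Construction}
\newtheorem{ex}[thm]{Example}
\newtheorem*{claim*}{Claim}
\numberwithin{equation}{section}

\newcommand{\cat}[1]{\textbf{\textup{#1}}}
\newcommand{\real}[1]{\lVert #1\rVert}
\newcommand{\boxp}{\mathbin{\square}}
\newcommand{\Cyl}{\operatorname{Cyl}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}

\title{\bfseries MODEL STRUCTURES FOR\\ DISCRETE HOMOTOPY THEORY}
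\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{quote}\small
\textbf{Abstract.} We prove that the weak equivalences of discrete homotopy theory are not part of any model structure on the category of graphs, nor of any cofibration category structure. The same holds for the maps inducing isomorphisms on discrete cubical homology. In contrast, for every finite $n$ we use a graph theoretic version of Dwyer maps to construct a left proper combinatorial model structure whose weak equivalences are the $n$-equivalences.
\end{quote}

\section*{Introduction}
\emph{Discrete homotopy theory}, or \emph{$A$-theory}, was developed by Barcelo, Kramer, Laubenbacher, and Weaver \cite{bklw}. It assigns homotopy groups to a graph $X$ by mapping finite grids into it. Babson, Barcelo, de Longueville, and Laubenbacher \cite{bbll} proposed that these groups should be the ordinary homotopy groups of a cell complex $\real X$ assembled from all maps of hypercubes into $X$. This was proved by Carranza and Kapulkin \cite{ck}, who also showed that graphs form a category of fibrant objects with respect to the resulting \emph{weak equivalences}. In view of Thomason's model structure on small categories \cite{thomason}, it is natural to ask whether these weak equivalences are part of a Quillen model structure on the category $\cat{Graph}$. To the best of my knowledge, this question has remained open.

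Several neighbouring questions have been answered. Carranza, Kapulkin, and Kim \cite{ckk} ruled out a model structure for the smaller class of \emph{$A$-homotopy equivalences}, by showing that the corresponding $\infty$-category lacks certain colimits. For the larger class of \emph{$n$-equivalences}, where one only tests homotopy groups up to degree $n$, Kapulkin and Mavinkurve \cite{km} constructed a fibration category, and Carranza and Kapulkin \cite{ck-types} recently identified the localization with the homotopy theory of $n$-types; also see \cite{wille}. The untruncated version of the latter statement, the \emph{discrete homotopy hypothesis}, is still a conjecture, although its analogue for directed graphs is known \cite{eixyz}. Directed graphs moreover form a cofibration category with respect to path homology \cite{path}.

In this paper we answer the above question in the negative: \emph{there is no model structure on $\cat{Graph}$ whose weak equivalences are those of discrete homotopy theory}. No assumption is made about the cofibrations or fibrations. The argument applies to every class of maps between the $A$-homotopy equivalences and the homology isomorphisms, and it also excludes cofibration categories (Theorem~\ref{thm:main}). On the other hand, we show that \emph{for every finite $n$ the $n$-equivalences are the weak equivalences of a left proper combinatorial model structure} (Theorem~\ref{thm:truncated}).

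Our approach is guided by Lenz's construction of model structures on categories with group and monoid actions \cite{lenz}, which builds on work of Thomason and of Schwede \cite{schwede}. His criterion \cite[Proposition~2.2]{lenz} reduces the existence of such a model structure essentially to one property: the functor detecting weak equivalences has to send pushouts along the generating cofibrations to homotopy pushouts. He verifies this using \emph{Dwyer maps}, that is, inclusions with a retracting collar, along which pushouts can be written down explicitly.

Both of our theorems come from examining this property for graphs. Here a collar has a \emph{width}, and pushouts along it are homotopy pushouts in a range of degrees that grows linearly with the width. This yields the truncated model structures. The main new ingredient is that the range really is bounded, already for the simplest collar there is. For every large $k$ we construct a finite graph $\Sigma$ with a cohomology class of degree $20k$ such that
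\begin{equation}\tag{$*$}\label{eq:dumbbell}
\Sigma\;\text{---}\;\bullet\;\text{---}\;\cdots\;\text{---}\;\bullet\;\text{---}\;\Sigma
\end{equation}
has the following property: the classes coming from the two ends have cup product zero if the connecting path has length at least $40k$, but non-zero cup product if it has length $2k$. A model structure would force the length of the path to be irrelevant.

Our results do not decide the discrete homotopy hypothesis. They do show that it cannot be proved by exhibiting a Quillen equivalence between $\cat{Graph}$ and simplicial sets.

\subsection*{Organization}
Section~\ref{sec:prelim} collects the background on graphs and on model categories. In Section~\ref{sec:dwyer} we introduce Dwyer maps of graphs and construct the truncated model structures. Section~\ref{sec:short} contains the construction of $\Sigma$ and the computation of the cup products in $(\ref{eq:dumbbell})$. From this we deduce the non-existence theorem in Section~\ref{sec:untruncated}, whose proof is independent of Section~\ref{sec:dwyer}.

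\section{Preliminaries}\label{sec:prelim}
\subsection{Discrete homotopy theory}
By a \emph{graph} we mean a set of vertices with a reflexive and symmetric relation $\sim$, and a \emph{map of graphs} is a function preserving this relation. Thus maps may collapse edges, and they do not increase the path distance $d$. The category $\cat{Graph}$ is locally presentable. A colimit is computed on vertex sets, with the relation generated by the images of the given ones.

We write $I_m$ for the path with vertices $0,\dots,m$ and $C_\ell$ for the cycle with vertex set $\Z/\ell$. The \emph{box product} $X\boxp Y$ has vertex set $X\times Y$, with $(x,y)\sim(x',y')$ if either $x=x'$ and $y\sim y'$, or $x\sim x'$ and $y=y'$. It preserves colimits in each variable. An \emph{$A$-homotopy} is a map $X\boxp I_m\to Y$ for some $m$, and \emph{$A$-homotopy equivalences} and \emph{strong deformation retracts} are defined accordingly.

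\begin{constr}
Let $Q_r=I_1^{\boxp r}$. An \emph{$r$-cube} of a graph $X$ is a map $Q_r\to X$. With the evident faces and degeneracies, the cubes of $X$ form a cubical set, whose geometric realization we denote by $\real X$. This is a CW complex with one $r$-cell for each non-degenerate $r$-cube. Its cellular homology is the \emph{discrete cubical homology} of \cite{bcw}.

We fix a field $\F$ throughout, take all cohomology with coefficients in $\F$, and write $H^*(X)$ for the ring $H^*(\real X;\F)$.
\end{constr}

\begin{lemma}\label{lemma:basic}
\begin{enumerate}
\item $A$-homotopic maps of graphs induce homotopic maps of spaces.
\item If $A\subset X$ is a subgraph, then $\real A$ is a subcomplex of $\real X$, and this assignment preserves intersections. Every compact subset of $\real X$ lies in $\real A$ for some finite subgraph $A$.
\item There is a functor $S\colon\cat{Graph}\to\cat{SSet}$ preserving filtered colimits such that $|SX|\cong\real X$ naturally in $X$.
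\end{enumerate}
\begin{proof}
Sending a cube $F$ to $F\boxp I_1$ defines a map $\real X\times[0,1]\to\real{X\boxp I_1}$, which proves the first statement. The second one holds because a compact set meets only finitely many open cells. For the third one, let $SX$ be the triangulation of the cubical set of $X$, and use that each $Q_r$ is finite.
\end{proof}
\end{lemma}

\begin{defi}
Let $0\le n\le\infty$. A map of spaces is an \emph{$n$-equivalence} if it induces a bijection on $\pi_0$ and isomorphisms on $\pi_r$ for all finite $r$ with $1\le r\le n$ and all base points. A map $f$ of graphs is an \emph{$n$-equivalence} if $\real f$ is. For $n=\infty$ we speak of \emph{weak equivalences}.
\end{defi}

The following theorem identifies these with the usual notions of discrete homotopy theory. It plays no other role below.

\begin{thm}[Carranza--Kapulkin \cite{ck}]
For every pointed graph $(X,x)$, the discrete homotopy groups $A_r(X,x)$ of \cite{bklw,bbll} are naturally isomorphic to $\pi_r(\real X,x)$.\qed
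\end{thm}

\begin{rk}
In \cite{ck}, cubical sets are equipped with connections. This does not affect the homotopy type of the realization, cf.~\cite{antolini}. Indeed, as functors of a cubical set with connections, both realizations preserve colimits, send monomorphisms to cofibrations, and send representables to contractible spaces, so the comparison map is an equivalence by induction over cells.
\end{rk}

\begin{lemma}\label{lemma:cover}
Let $A,B\subset X$ be induced subgraphs such that $d(x,y)>r$ for all $x\in X\setminus A$ and $y\in X\setminus B$. Then $\real A\cup\real B$ contains the $r$-skeleton of $\real X$.
\begin{proof}
The image of a cube of dimension at most $r$ has diameter at most $r$, so it misses $X\setminus A$ or $X\setminus B$.
\end{proof}
\end{lemma}

\subsection{Constructing model structures}
Recall from \cite[§A.2.6]{htt} that a class of maps in a locally presentable category is \emph{perfect} if it contains the isomorphisms, satisfies $2$-out-of-$3$, is closed under filtered colimits, and is generated under filtered colimits by a set. The weak equivalences of simplicial sets are perfect. The preimage of a perfect class under a functor of locally presentable categories that preserves filtered colimits is again perfect.

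We will not transfer along an adjunction, so in place of Lenz's criterion we use the following form of Smith's theorem, whose main hypothesis is of the same kind.

\begin{thm}[{\cite[Proposition~A.2.6.13]{htt}}]\label{thm:smith}
Let $\mathcal W$ be a perfect class in a locally presentable category, and let $\mathcal I$ be a set of maps. Assume the following:
\begin{enumerate}
\item If $A\to B$ is a pushout of a map in $\mathcal I$ and $A\to C$ belongs to $\mathcal W$, then $B\to B\amalg_AC$ belongs to $\mathcal W$.
\item Every map with the right lifting property against $\mathcal I$ belongs to $\mathcal W$.
\end{enumerate}
Then there is a left proper combinatorial model structure with weak equivalences $\mathcal W$ and generating cofibrations $\mathcal I$.\qed
\end{thm}

\begin{defi}
Let $n<\infty$. A commutative square of CW complexes is a \emph{homotopy pushout of $n$-types} if the comparison map from the homotopy pushout to its last corner is an $n$-equivalence.
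\end{defi}

These are the homotopy pushouts for the left Bousfield localization of spaces at the $n$-equivalences \cite[§1.5]{hirschhorn}. In particular, they satisfy the pasting law and are invariant under levelwise $n$-equivalences. Moreover, if one side of such a square is an $n$-equivalence, then so is the side obtained from it by cobase change.

\section{Dwyer maps of graphs}\label{sec:dwyer}
Throughout this section, $n$ is a finite non-negative integer.

\subsection{Pushouts along Dwyer maps}
The following definition imitates Thomason's \cite{thomason}. Cofibrations in a similar spirit are used for directed graphs in \cite{path}.

\begin{defi}
The inclusion $A\subset B$ of an induced subgraph is a \emph{Dwyer map of width $w$} if there is an induced subgraph $W$ with $A\subset W\subset B$ such that:
\begin{enumerate}
\item $d(a,b)>w$ for all $a\in A$ and $b\in B\setminus W$.
\item $A$ is a strong deformation retract of $W$.
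\end{enumerate}
\end{defi}

\begin{ex}\label{ex:cylinder}
For a map $f\colon A\to B$, let $\Cyl_n(f)$ be obtained by gluing $A\boxp I_{n+2}$ to $B$ along $f\colon A\times\{n+2\}\to B$. The inclusion $i_f\colon A\to\Cyl_n(f)$ at level $0$ is a Dwyer map of width $n+1$, as witnessed by $W=A\boxp I_{n+1}$. The projection $q_f\colon\Cyl_n(f)\to B$ is an $A$-homotopy equivalence, and $q_fi_f=f$.
\end{ex}

That long collars give excision in a range is not a new idea, cf.~\cite{ck-types}. We need it in the following form.

\begin{prop}\label{prop:dwyer}
Let
\begin{equation}\label{diag:pushout}
\begin{tikzcd}
A\arrow[r,"i"]\arrow[d] & B\arrow[d]\\
C\arrow[r] & D
\end{tikzcd}
\end{equation}
be a pushout of graphs in which $i$ is a Dwyer map of width $n+1$. Then $C\to D$ is again a Dwyer map of width $n+1$, and $\real{-}$ sends $(\ref{diag:pushout})$ to a homotopy pushout of $n$-types.
\begin{proof}
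Choose $W$ as in the definition. The vertex set of $D$ is $C\amalg(B\setminus A)$, and its edges are the edges of $C$ together with the images of the edges of $B$. Hence $C$ and $B\setminus A$ are induced subgraphs of $D$, and the induced subgraph $W'$ on $C\amalg(W\setminus A)$ is the pushout $C\amalg_AW$. As $-\boxp I_m$ preserves pushouts, the strong deformation retraction of $W$ onto $A$ induces one of $W'$ onto $C$.

Consider a path in $D$ from $C$ to $D\setminus W'=B\setminus W$. The part starting at its last vertex in $C$ lifts to a path in $B$ from $A$ to $B\setminus W$, so it has length greater than $n+1$. This proves the first statement.

For the second statement, consider the diagram
\begin{equation*}
\begin{tikzcd}
\real{W\setminus A}\arrow[r]\arrow[d] & \real W\arrow[r]\arrow[d] & \real{W'}\arrow[d]\\
\real{B\setminus A}\arrow[r] & \real B\arrow[r] & \real D.
\end{tikzcd}
\end{equation*}
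By Lemma~\ref{lemma:cover}, the subcomplex $\real W\cup\real{B\setminus A}$ contains the $(n+1)$-skeleton of $\real B$, so its inclusion is an $n$-equivalence. As $\real W\cap\real{B\setminus A}=\real{W\setminus A}$, the left square is a homotopy pushout of $n$-types. The same argument applies to the outer rectangle, and hence the right square is a homotopy pushout of $n$-types by pasting. Finally, $\real A\to\real W$ and $\real C\to\real{W'}$ are homotopy equivalences by Lemma~\ref{lemma:basic}.
\end{proof}
\end{prop}

\subsection{The truncated model structures}
\begin{thm}\label{thm:truncated}
There is a left proper combinatorial model structure on $\cat{Graph}$ whose weak equivalences are the $n$-equivalences, with generating cofibrations
\begin{equation*}
\mathcal I_n=\{i_f\colon A\to\Cyl_n(f)\;:\;f\colon A\to B\text{ a map of finite graphs}\}.
\end{equation*}
\end{thm}

Here we let $f$ run through representatives of the isomorphism classes of such maps, and $A$ is allowed to be empty.

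\begin{proof}
We check the assumptions of Theorem~\ref{thm:smith}. A map of graphs is an $n$-equivalence if and only if the functor $\operatorname{cosk}_{n+1}\operatorname{Ex}^\infty S$ sends it to a weak equivalence of simplicial sets. This functor preserves filtered colimits, so the $n$-equivalences form a perfect class.

By Example~\ref{ex:cylinder} and Proposition~\ref{prop:dwyer}, every pushout $A\to B$ of a map in $\mathcal I_n$ is a Dwyer map of width $n+1$. Applying the proposition once more, its pushout along any $A\to C$ yields a homotopy pushout of $n$-types. If $A\to C$ is an $n$-equivalence, then so is $B\to B\amalg_AC$, which is the first condition.

For the second condition, let $p\colon X\to Y$ have the right lifting property against $\mathcal I_n$. We show that $\real p$ is a weak homotopy equivalence. Let $r\ge0$, and let $u\colon\partial D^r\to\real X$ and $v\colon D^r\to\real Y$ satisfy $\real p\circ u=v|_{\partial D^r}$. By compactness, $u$ and $v$ land in $\real A$ and $\real B$ for finite subgraphs $A\subset X$ and $B\subset Y$, and we may assume that $p$ restricts to $f\colon A\to B$. By assumption there is a lift $s$ in
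\begin{equation*}
\begin{tikzcd}
A\arrow[rr,hook]\arrow[d,"i_f"'] && X\arrow[d,"p"]\\
\Cyl_n(f)\arrow[r,"q_f"']\arrow[urr,dashed,"s"] & B\arrow[r,hook] & Y.
\end{tikzcd}
\end{equation*}
As $\real{q_f}$ is a homotopy equivalence, $\real{i_f}\circ u$ extends to a map $v'\colon D^r\to\real{\Cyl_n(f)}$ such that $\real{q_f}\circ v'$ is homotopic to $v$ relative to the boundary. Then $\real s\circ v'$ extends $u$ and lifts $v$ up to homotopy relative to the boundary, as required.
\end{proof}

\begin{rk}
By the main result of \cite{ck-types}, this model category presents the homotopy theory of $n$-types.
\end{rk}

\section{Gluing along short paths}\label{sec:short}
We will now see that Proposition~\ref{prop:dwyer} fails in degrees that are large compared to the width. For the whole section we fix an integer $k\ge3600$ and put
\begin{equation*}
j=20k,\qquad R=9k,\qquad \ell=6j.
\end{equation*}
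The constants are not optimized. What matters is that $R$ lies well above $j/4$ and well below $j/2$. The lower bound will make the cohomology class on $\Sigma$ exist, and the upper bound will leave room for the connecting path.

\subsection{Averaging over cubes}
\begin{constr}
Let $g\colon\{0,1\}^r\to\R^N$ be a function. For $t\in[0,1]^r$, let $\xi_1,\dots,\xi_r\in\{0,1\}$ be independent random variables with $\E\xi_i=t_i$, and set $\bar g(t)=\E g(\xi)$. The map $\bar g\colon[0,1]^r\to\R^N$ is the \emph{multilinear extension} of $g$, i.e.~the unique extension that is affine in each variable. Forming it commutes with restriction to faces, with degeneracies, and with reflections of the cube.
\end{constr}

The next lemma is a special case of the Efron--Stein inequality \cite{efron-stein}. We write $|\cdot|_2$ for the Euclidean norm.

\begin{lemma}\label{lemma:variance}
Assume that $|g(\xi)|_2^2\ge\alpha$ for all vertices $\xi$ of $Q_r$, and that $|g(\xi)-g(\xi')|_2^2\le\lambda$ whenever $\xi\sim\xi'$. Then $|\bar g(t)|_2^2\ge\alpha-r\lambda/4$ for all $t$.
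\begin{proof}
Let $M_i$ be the conditional expectation of $g(\xi)$ given $\xi_1,\dots,\xi_i$. Then $M_i-M_{i-1}=(\xi_i-t_i)v_i$, where $v_i$ depends only on $\xi_1,\dots,\xi_{i-1}$ and is an average of differences of $g$ along edges. In particular $|v_i|_2^2\le\lambda$. These increments are orthogonal to each other and to the constant $M_0=\bar g(t)$, so
\begin{equation*}
\alpha\le\E|g(\xi)|_2^2=|\bar g(t)|_2^2+\sum_{i=1}^r t_i(1-t_i)\,\E|v_i|_2^2\le|\bar g(t)|_2^2+r\lambda/4.\qedhere
\end{equation*}
\end{proof}
\end{lemma}

\subsection{A small sphere}
Let $\T=(\R/\ell\Z)^j$ with its standard decomposition into unit cubes, so that its $1$-skeleton is the graph $V=C_\ell^{\boxp j}$. We represent points of $\T$ by vectors in $[-\ell/2,\ell/2]^j$, and write $|t|_1$ and $|t|_\infty$ for the sum and the maximum of the absolute values of the coordinates.

\begin{constr}\label{constr:sphere}
Let $\Sigma$ be the graph obtained from $V$ by collapsing all vertices $x$ with $|x|_1\ge R$ to a single vertex $*$. We write $[x]$ for the image of $x\in V$.

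For $x\in V$ put $h(x)=\min\{|x|_1,R\}$ and
\begin{equation*}
\chi(x)=\min\Big\{1,\frac{R-h(x)}{k}\Big\},\qquad
\sigma(x)=\big(\sgn(x_i)\sqrt{|x_i|}\big)_{i=1}^j.
\end{equation*}
Here $\sigma$ is the classical Mazur map, and $|\sigma(x)|_2^2=|x|_1$. We define
\begin{equation*}
\psi(x)=\Big(\chi(x)\sigma(x),\ \frac{h(x)-7k}{10}\Big)\in\R^j\times\R.
\end{equation*}
If $|x|_1\ge R$, then $\psi(x)=(0,k/5)$. Thus $\psi$ descends to a function on the vertices of $\Sigma$, which we denote by the same letter.
\end{constr}

\begin{lemma}\label{lemma:nonzero}
If $F\colon Q_r\to\Sigma$ is a cube of dimension $r\le j+1$, then the multilinear extension of $\psi\circ F$ vanishes nowhere.
\begin{proof}
We first claim that $|\psi(x)|_2^2\ge6k$ for all $x$. If $6k\le h(x)\le8k$, then $\chi(x)=1$ and the first component has squared norm $|x|_1\ge6k$. Otherwise, the square of the last component is at least $k^2/100\ge6k$.

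Next, let $x\sim x'$ in $V$. If both $|x|_1$ and $|x'|_1$ are at least $R$, then $\psi(x)=\psi(x')$. Otherwise both are at most $R$. In this case $|\sigma(x)-\sigma(x')|_2\le1$, $|\sigma(x)|_2\le3\sqrt k$, and $|\chi(x)-\chi(x')|\le1/k$, so
\begin{equation*}
|\chi(x)\sigma(x)-\chi(x')\sigma(x')|_2\le1+\frac3{\sqrt k}\le\frac{21}{20}.
\end{equation*}
The last components differ by at most $1/10$. Therefore
\begin{equation*}
|\psi(x)-\psi(x')|_2^2\le\Big(\frac{21}{20}\Big)^2+\frac1{100}<\frac98,
\end{equation*}
and the same bound holds along all edges of $\Sigma$. As
\begin{equation*}
\frac{j+1}4\cdot\frac98=\frac{45}{8}k+\frac9{32}<6k,
\end{equation*}
the claim follows from Lemma~\ref{lemma:variance}.
\end{proof}
\end{lemma}

\begin{constr}
By the lemma, the multilinear extensions assemble into a continuous map
\begin{equation*}
\Psi\colon\operatorname{sk}_{j+1}\real\Sigma\to\R^{j+1}\setminus\{0\}.
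\end{equation*}
Fix a generator $\nu$ of $H^j(\R^{j+1}\setminus\{0\})$. As restriction to the $(j+1)$-skeleton is an isomorphism on $H^j$, there is a unique class $a\in H^j(\Sigma)$ restricting to $\Psi^*\nu$.
\end{constr}

Let $\bar\psi\colon\T\to\R^{j+1}$ be the map given on each unit cube by the multilinear extension of $\psi$. It avoids the origin by Lemma~\ref{lemma:nonzero}.

\begin{lemma}\label{lemma:degree}
The map $\bar\psi\colon\T\to\R^{j+1}\setminus\{0\}\simeq S^j$ has degree $\pm1$. In particular, $\mu:=\bar\psi^*\nu$ generates $H^j(\T)$.
\begin{proof}
Put $\rho(t)=\min\{|t|_\infty,R\}$ and $\omega(t)=\big((R-\rho(t))t,\ \rho(t)-R/2\big)$. This defines a continuous map $\omega\colon\T\to\R^{j+1}\setminus\{0\}$. The only point sent to the negative last coordinate axis is $t=0$, and $\omega/|\omega|_2$ is a local homeomorphism there. Hence $\omega$ has degree $\pm1$, and it suffices to show that $(1-s)\bar\psi(t)+s\omega(t)\ne0$ for all $t$ and all $0<s<1$.

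If $t=0$, the last coordinates of $\bar\psi(t)$ and $\omega(t)$ are both negative. If $|t|_\infty\ge R$, then all vertices $x$ of the smallest cell containing $t$ satisfy $|x|_1\ge R$, so both last coordinates are positive. In the remaining case, pick $i$ with $t_i\ne0$. All vertices $x$ of the smallest cell containing $t$ satisfy $x_it_i\ge0$, whence $\bar\psi_i(t)t_i\ge0$. On the other hand, $\omega_i(t)t_i>0$.
\end{proof}
\end{lemma}

\subsection{Cup products}
For $L\ge1$, let $\Sigma\vee_L\Sigma$ be the graph obtained from two copies of $\Sigma$ by joining their base points with a path of length $L$. We write $i_0,i_1\colon\Sigma\to\Sigma\vee_L\Sigma$ for the two inclusions. For $\epsilon\in\{0,1\}$, we let $p_\epsilon\colon\Sigma\vee_L\Sigma\to\Sigma$ be the retraction of $i_\epsilon$ that sends the path and the other copy to $*$. Finally, $Y_\epsilon$ denotes the union of the $\epsilon$-th copy of $\Sigma$ with the path. It has this copy as a strong deformation retract.

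\begin{defi}
Let $f_0,f_1\colon\Sigma\to X$ be maps of graphs. A pair of classes $b_0,b_1\in H^j(X)$ is \emph{adapted} to $(f_0,f_1)$ if
\begin{equation*}
f_0^*b_0=a=f_1^*b_1\qquad\text{and}\qquad f_1^*b_0=0=f_0^*b_1.
\end{equation*}
\end{defi}

\begin{lemma}\label{lemma:long}
The pair $p_0^*a,\ p_1^*a\in H^j(\Sigma\vee_L\Sigma)$ is adapted to $(i_0,i_1)$. If $L\ge2j$, then $p_0^*a\smile p_1^*a=0$.
\begin{proof}
The first statement is clear. The class $p_0^*a$ vanishes on $\real{Y_1}$ and $p_1^*a$ vanishes on $\real{Y_0}$, so their product vanishes on $\real{Y_0}\cup\real{Y_1}$. By Lemma~\ref{lemma:cover} this subcomplex contains the $2j$-skeleton, so restriction to it is injective on $H^{2j}$.
\end{proof}
\end{lemma}

For short paths the opposite happens, whichever adapted pair one chooses:

\begin{thm}\label{thm:short}
Let $f_0,f_1\colon\Sigma\to X$ be maps of graphs with $d(f_0(*),f_1(*))\le2k$, and let $b_0,b_1\in H^j(X)$ be adapted to $(f_0,f_1)$. Then $b_0\smile b_1\ne0$.
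\end{thm}

We will detect the product on the torus $\T\times\T$. The point is to cubulate this torus in such a way that no vertex is close to both of the subtori $\{0\}\times\T$ and $\T\times\{0\}$, although these intersect.

\begin{constr}\label{constr:torus}
Let $D$ be the graph whose vertices are the pairs $(x,y)\in(\Z/\ell)^2$ with $x+y$ odd, and in which $(x,y)$ is adjacent to the four vertices $(x\pm1,y\pm1)$. It is the $1$-skeleton of the tiling of $(\R/\ell\Z)^2$ by the squares
\begin{equation*}
[0,1]^2\to(\R/\ell\Z)^2,\qquad(s,t)\mapsto(x+s+t,\ y+s-t)\qquad((x,y)\in D).
\end{equation*}
We orient all edges in the direction of increasing $x$, which is compatible with these parametrizations.

Let $T=D^{\boxp j}$. Taking the $j$-fold product of the above tiling and collecting the $x$- and the $y$-coordinates, we obtain a cubical decomposition of $\T\times\T$ with $1$-skeleton $T$. We denote the two projections to $\T$ by $x$ and $y$. They restrict to maps of graphs $T\to V$. Each parametrized $r$-cell defines a cube $Q_r\to T$, compatibly with faces, and so we get a continuous map
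\begin{equation*}
\kappa\colon\T\times\T\to\real T.
\end{equation*}
\end{constr}

\begin{lemma}\label{lemma:phi}
There is a map of graphs $\phi\colon T\to\Sigma\vee_{2k}\Sigma$ such that $p_0\phi(x,y)=[x]$ and $p_1\phi(x,y)=[y]$. It sends the vertices with $|y|_1\ge R$ into $Y_0$ and those with $|x|_1\ge R$ into $Y_1$.
\begin{proof}
Let $(x,y)$ be a vertex of $T$. For every $i$, one of $x_i$ and $y_i$ is odd and hence non-zero. Therefore
\begin{equation}\label{eq:uncertainty}
|x|_1+|y|_1\ge j=2R+2k.
\end{equation}
Label the vertices of the connecting path by $0,\dots,2k$, starting at $i_0(*)$, and define
\begin{equation*}
\phi(x,y)=\begin{cases}
i_0[x] & \text{if }|x|_1\le R,\\
|x|_1-R & \text{if }R\le|x|_1\le R+2k,\\
i_1[y] & \text{if }|x|_1\ge R+2k.
\end{cases}
\end{equation*}
By $(\ref{eq:uncertainty})$, we have $[y]=*$ whenever $|x|_1\le R+2k$. Thus the formulas agree where the cases overlap. Along an edge of $T$ the number $|x|_1$ changes by at most $1$, so both ends fall under a common case, and $\phi$ is a map of graphs. The remaining statements follow directly from the formula and the same observation about $[y]$.
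\end{proof}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:short}]
The maps $f_0,f_1$ extend to a map $\Sigma\vee_{2k}\Sigma\to X$. Pulling back along it, we may assume that $X=\Sigma\vee_{2k}\Sigma$ and $f_\epsilon=i_\epsilon$. As $Y_\epsilon$ deformation retracts onto the $\epsilon$-th copy of $\Sigma$, adaptedness implies
\begin{equation}\label{eq:restrictions}
b_0|_{Y_0}=(p_0^*a)|_{Y_0},\quad b_0|_{Y_1}=0,\quad b_1|_{Y_1}=(p_1^*a)|_{Y_1},\quad b_1|_{Y_0}=0.
\end{equation}
Let $\Phi=\real\phi\circ\kappa\colon\T\times\T\to\real X$.

\begin{claim*}
We have $\Phi^*b_0=x^*\mu$ and $\Phi^*b_1=y^*\mu$.
\end{claim*}

The claim implies the theorem, since $x^*\mu\smile y^*\mu$ generates $H^{2j}(\T\times\T)$.

To prove the first identity, let $E=\{t\in\T:|t|_1\ge R+2j\}$. As $R+2j<\ell/2$, this is the complement of an open ball. On each cell of $\T\times\T$, every coordinate $x_i$ varies by at most $2$. Hence all vertices of a cell meeting $E\times\T$ satisfy $|x|_1\ge R$, and Lemma~\ref{lemma:phi} shows that $\Phi(E\times\T)\subset\real{Y_1}$. By $(\ref{eq:restrictions})$, the class $\Phi^*b_0$ therefore lifts to $H^j(\T\times\T,E\times\T)$. Since $H^*(\T,E)$ is one-dimensional and concentrated in degree $j$, the K\"unneth theorem gives
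\begin{equation*}
\Phi^*b_0=c\cdot x^*\mu\qquad\text{for some }c\in\F.
\end{equation*}

To determine $c$, consider the vertices $(x,y)$ of $D$ with $y\in\{\ell/2,\ell/2+1\}$. There is exactly one for each value of $x$, and they form a zig-zag cycle. The $j$-fold product of this cycle is a $j$-dimensional subcomplex $K\subset\T\times\T$, and $x\colon K\to\T$ is a homeomorphism mapping each cell affinely onto a cell. All vertices of $K$ satisfy $|y|_1\ge R$, so $\Phi(K)\subset\real{Y_0}$, and by $(\ref{eq:restrictions})$
\begin{equation*}
(\Phi^*b_0)|_K=\big(\real{p_0}\circ\Phi|_K\big)^*a=\big(\Psi\circ\real{p_0}\circ\Phi|_K\big)^*\nu.
\end{equation*}
Here we used that $\real{p_0}\circ\Phi|_K$ lands in the $j$-skeleton. On each cell of $K$, the map $\Psi\circ\real{p_0}\circ\Phi$ is the multilinear extension of $\psi\circ p_0\circ\phi=\psi\circ x$. It thus equals $\bar\psi\circ x$, so that $(\Phi^*b_0)|_K=(x^*\mu)|_K$. This class is non-zero by Lemma~\ref{lemma:degree}, whence $c=1$.

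The second identity is proved in the same way with the roles of $x$ and $y$ exchanged, using the zig-zag cycle with $x\in\{\ell/2,\ell/2+1\}$. The only difference is that $y$ reverses the orientation of some edges of this cycle. This does not affect the argument, because multilinear extension commutes with reflections.
\end{proof}

In particular, the linear dependence of the width on $n$ in Proposition~\ref{prop:dwyer} cannot be improved:

\begin{cor}
The inclusion $I_0\amalg I_0\to I_{2k}$ of the end points is a Dwyer map of width $k-1$, but $\real{-}$ does not send its pushout along the base points $I_0\amalg I_0\to\Sigma\amalg\Sigma$ to a homotopy pushout of $40k$-types.
\begin{proof}
For the first statement, take $W=I_{2k}\setminus\{k\}$. The homotopy pushout in question is $\real\Sigma\vee\real\Sigma$, and an $n$-equivalence induces isomorphisms on $H^r$ for $r\le n$. If the second statement failed, the two copies of $a$ would thus give an adapted pair on $\Sigma\vee_{2k}\Sigma$ with product zero, contradicting Theorem~\ref{thm:short}.
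\end{proof}
\end{cor}

\section{The untruncated case}\label{sec:untruncated}
We now come to the main result. It only involves the cofibration half of the axioms of a model category.

\begin{thm}\label{thm:main}
Let $\mathcal W$ be a class of maps of graphs that satisfies $2$-out-of-$3$, contains all the maps $I_L\to I_0$, and consists of maps inducing isomorphisms on discrete cubical homology with coefficients in a fixed field $\F$. Then there is no class $\mathcal C$ of maps of graphs with all of the following properties:
\begin{enumerate}
\item $\mathcal C$ is closed under composition and under pushouts.
\item $\mathcal C\cap\mathcal W$ is closed under pushouts.
\item Every map factors as a map in $\mathcal C$ followed by a map in $\mathcal W$.
\end{enumerate}
In particular, $\mathcal W$ is neither the class of weak equivalences of a model structure on $\cat{Graph}$, nor that of a cofibration category structure (the dual of a category of fibrant objects in the sense of \cite{brown}).
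\begin{proof}
Assume that $\mathcal C$ exists, and write $\partial=I_0\amalg I_0$. We factor $\partial\to I_0$ as a map $\partial\to Z$ in $\mathcal C$ followed by a map $Z\to I_0$ in $\mathcal W$. Then $Z$ has the homology of a point, so it is connected. We can therefore choose $k\ge3600$ such that the images of the two vertices of $\partial$ have distance at most $2k$ in $Z$. Let $j$, $\Sigma$, and $a$ be as in Section~\ref{sec:short} for this $k$, and let $L=2j$.

Next, we factor the inclusion $\partial\to I_L$ of the end points as a map $\partial\to Z'$ in $\mathcal C$ followed by a map $Z'\to I_L$ in $\mathcal W$. Finally, we factor $Z\amalg_\partial Z'\to I_0$ as a map $Z\amalg_\partial Z'\to Z''$ in $\mathcal C$ followed by a map in $\mathcal W$. The resulting maps $Z\to Z''$ and $Z'\to Z''$ belong to $\mathcal C$ by the first property. They also belong to $\mathcal W$ by $2$-out-of-$3$, as the maps from $Z$, $Z'$, and $Z''$ to $I_0$ all do.

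For a graph $Y$ under $\partial$, let $P(Y)=(\Sigma\amalg\Sigma)\amalg_\partial Y$, where $\partial\to\Sigma\amalg\Sigma$ picks out the two base points. We obtain a diagram
\begin{equation*}
\begin{tikzcd}
P(Z)\arrow[r,"\alpha"] & P(Z'') & P(Z')\arrow[l,"\beta"']\arrow[r,"\gamma"] & P(I_L)=\Sigma\vee_L\Sigma
\end{tikzcd}
\end{equation*}
of graphs under $\Sigma\amalg\Sigma$. The map $\beta$ is a pushout of $Z'\to Z''$, so it belongs to $\mathcal W$ by the second property. Hence it induces an isomorphism on cohomology, and
\begin{equation*}
\theta=\alpha^*\circ(\beta^*)^{-1}\circ\gamma^*\colon H^*(\Sigma\vee_L\Sigma)\to H^*(P(Z))
\end{equation*}
is a ring homomorphism compatible with restriction to the two copies of $\Sigma$.

By Lemma~\ref{lemma:long}, the classes $b_0=\theta(p_0^*a)$ and $b_1=\theta(p_1^*a)$ are adapted to the two maps $\Sigma\to P(Z)$, and $b_0\smile b_1=0$. But the images of the two base points have distance at most $2k$ in $P(Z)$, so this contradicts Theorem~\ref{thm:short}.
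\end{proof}
\end{thm}

\begin{rk}
The theorem applies to the weak equivalences, and to the isomorphisms on discrete cubical homology with coefficients in $\Z$ or in any field. It also applies to the $A$-homotopy equivalences, for which the non-existence of a model structure is due to \cite{ckk}. As $\Sigma$ is finite and only pushouts were used, the theorem and its proof remain valid in the category of finite graphs.
\end{rk}

Together with Theorem~\ref{thm:truncated} we conclude:

\begin{cor}
Let $0\le n\le\infty$. There is a model structure on $\cat{Graph}$ whose weak equivalences are the $n$-equivalences if and only if $n<\infty$.\qed
\end{cor}

\end{document}
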